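\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\lord}{\ord_\ell}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\GK}{\mathcal G}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\title[The reduction of points on abelian varieties and tori]{A short proof of Perucca's theorem on the reduction of points on abelian varieties and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider finitely many rational points on products of abelian varieties and tori over a number field. Perucca showed that the primes at which the orders of their reductions have prescribed $\ell$-adic valuations form either a finite set or a set of positive natural density, and she determined which case occurs. We give a short proof of this theorem and of its refinement for the $\ell$-part of the reductions. We need neither Bertrand's theorem on Kummer extensions nor Bogomolov's theorem on homotheties. The dichotomy requires only Chebotarev's theorem and holds for every semi-abelian variety. The criterion is deduced by linear algebra from the theorems of Weil, Mordell--Weil and Faltings.
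\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, a direct product $G$ of an abelian variety and a torus over $K$, and a point $R\in G(K)$. For almost all primes $\p$ of $K$ the reduction $(R\bmod\p)$ is an element of a finite group, and we denote by $\lord(R\bmod \p)$ the $\ell$-adic valuation of its order. Here $\ell$ varies in a finite non-empty set $S$ of rational primes, whose product we call $m$.

The values of these valuations are governed by the Zariski closure $G_R$ of $\Z R$. We denote by $G^j_R$ its component through $jR$, by $n_R$ its number of components, and by $n_{R,\ell}$ the $\ell$-part of $n_R$. We set
$$C_\ell=\bigcup_{j\equiv 1 \ (\mathrm{mod}\ n_{R,\ell})} G^j_R[\ell^\infty],\qquad C=\Big\{\sum_{\ell\in S}T_\ell:\ T_\ell\in C_\ell\Big\}\subseteq G[m^\infty].$$

Our purpose is to give a simple proof of the two main results of Perucca's paper \cite{P11}.

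\begin{thm}\label{orders}
For $i=1,\ldots,n$ take a product $G_i$ of an abelian variety and a torus over $K$, a point $R_i\in G_i(K)$, and integers $a_{\ell i}\geq 0$ for $\ell\in S$. Put $G=\prod G_i$ and $R=(R_1,\ldots,R_n)$. If the set
$$\{\p:\ \lord(R_i\bmod\p)=a_{\ell i}\ \text{ for all $\ell\in S$ and all $i$}\}$$
is infinite, then it has a positive natural density. Each of the following conditions is necessary and sufficient for it to be infinite:
\begin{itemize}
\item[(i)] for each $\ell\in S$, some point $(T_1,\ldots,T_n)$ of $C_\ell$ has $\lord T_i=a_{\ell i}$ for all $i$;
\item[(ii)] for each $\ell\in S$, some torsion point $(T_1,\ldots,T_n)$ of $G^1_R(\bar K)$ has $\lord T_i=a_{\ell i}$ for all $i$.
\end{itemize}
\end{thm}

This follows from a statement which prescribes the whole $m$-part of the reduction.

\begin{thm}\label{parts}
Given a $\Gal(\bar K/K)$-stable subset $\mathcal T$ of $G[m^\infty]$, define $\Gamma$ as the set of primes $\p$ of $K$ with the following property: for every prime $\q$ of $\bar K$ over $\p$ there is $Y\in\mathcal T$ such that $(R-Y\bmod\q)$ has order coprime to $m$. If $\mathcal T$ meets $C$, then $\Gamma$ has a positive natural density. Otherwise $\Gamma$ is finite.
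\end{thm}

For $S=\{\ell\}$ these are Theorems 1 and 2 of \cite{P11}, and for general $S$ they are Theorems 14 and 12. In that paper $\mathcal T$ lies in $G(L)$ for a finite Galois extension $L/K$. In that case one may use the primes of $L$ to define $\Gamma$, and the primary components of a point of $\mathcal T$ automatically lie in $G(L)$. We also allow $\mathcal T$ to be infinite.

The proof in \cite{P11} has two parts. The existence of the density is obtained by the counting method of Jones and Rouse \cite[Theorem 3.2]{JR}, whose error term is controlled by Bertrand's theorem on Kummer extensions \cite{Ber}. The positivity is taken from \cite{P09}. There a method of Khare and Prasad \cite{KP} combines Bertrand's theorem, Bogomolov's homotheties \cite{Bog} and the linear disjointness of division fields. Pink's earlier treatment of abelian varieties \cite{Pink} also rests on Kummer theory. So do the later papers \cite{LP,BP}, which go on to compute densities. A method of Pink and R\"utsche gives the Dirichlet density and allows infinite $\mathcal T$, see \cite[Section 3]{P11}.

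We start from Pink's idea, also used in \cite{JR}, of reading the $m$-part of the reduction from the action of Frobenius on the division points of $R$. This gives a locally constant function $t$ on an open subset $U$ of the Galois group. We then need just two facts.

The first is that $U$ has measure one. This is known: see \cite{JJ} for abelian varieties, and \cite[Section 4]{LP}, where it is deduced from an extension of Bogomolov's theorem and from estimates for $\ell$-adic analytic sets. We prove it in a few lines from the Hilbert basis theorem, by a variant of familiar arguments of Steinhaus and Furstenberg.

The second is that $t(U)=C$. The main simplification is to notice that the condition $t(\sigma)=T$ places a certain matrix $M(\sigma)-1$ in an \emph{open cone}. It is therefore enough that this cone meets the \emph{linear span} of the matrices $\log M(\sigma)$. No field degree has to be estimated, and all primes of $S$ are handled at once. To study the span we borrow two ideas, and prove what we need of them: Serre's use of Frobenius weights \cite{Serre}, and the use of endomorphisms in the method of Bashmakov and Ribet \cite{Ribet}. Much finer information on this span can be found in \cite{Jossen}.

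\section{Preliminaries}

In this section and the next, $G$ may be any semi-abelian variety over $K$. We identify algebraic groups with their $\bar K$-points. We write $\GK=\Gal(\bar K/K)$, and $\mu$ for its Haar measure of total mass one. We put $\Z_m=\prod_{\ell\in S}\Z_\ell$ and $\Q_m=\prod_{\ell\in S}\Q_\ell$. The group $H=G^0_R$ is defined over $K$, and it is divisible because it is connected.

\begin{lem}\label{coset}
The component $G^1_R$ contains a torsion point $X$. If $X_\ell$ is its $\ell$-primary component, then $C_\ell=X_\ell+H[\ell^\infty]$. Thus $C_\ell$ is the set of $\ell$-primary components of the torsion points of $G^1_R$, and $C=X_S+H[m^\infty]$ with $X_S=\sum_{\ell\in S}X_\ell$.
\end{lem}

\begin{proof}
Write $n_RR=n_RP$ with $P\in H$ and take $X=R-P$. The class $\bar X$ of $X$ generates the cyclic group $G_R/H$ of order $n_R$. The $\ell$-primary component of $j\bar X$ equals $\bar X_\ell$ exactly when $j\equiv1\pmod{n_{R,\ell}}$. So $\bar X_\ell$ is one of the classes $j\bar X$ with $j\equiv 1\pmod{n_{R,\ell}}$, and it is the only one of $\ell$-power order. This gives the formula for $C_\ell$. The rest follows from $G^1_R=X+H$.
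\end{proof}

By a \emph{tower} we mean a sequence $\beta=(\beta_k)_{k\geq0}$ in $G$ with $m\beta_{k+1}=\beta_k$ for all $k$. The towers form a $\GK$-module, with the following $\GK$-stable subsets:
$$\Lambda=\{x:\ x_0=0\},\qquad V=\{x:\ x_0\in G[m^\infty]\},\qquad B=\{\beta:\ R-\beta_0\in G[m^\infty]\}.$$
The $\Q_m$-module $V$ is the product of the rational Tate modules $V_\ell G$ for $\ell\in S$. The open subgroup $\Lambda$ is the product of the integral Tate modules. The set $B$ is a coset of $V$.

Call $\sigma\in\GK$ \emph{regular} if $\sigma-1$ is invertible on $V$. The regular elements form an open set $U$, stable under conjugation. For $\beta\in B$ and $x\in V$, the tower $\beta-x$ is fixed by $\sigma$ if and only if $(\sigma-1)x=\sigma\beta-\beta$. So a regular $\sigma$ fixes exactly one tower $\beta^\sigma\in B$, and we define
$$t:U\longrightarrow G[m^\infty],\qquad t(\sigma)=R-\beta^\sigma_0 .$$
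By uniqueness, $t(g\sigma g^{-1})=g\,t(\sigma)$ for $g\in\GK$. In terms of an arbitrary $\beta\in B$ we have
\begin{equation}\label{formula}
t(\sigma)=R-\beta_0+x_0,\qquad\text{where}\quad x=(\sigma-1)^{-1}(\sigma\beta-\beta).
\end{equation}
Here $x$ depends continuously on $\sigma$, and $x_0$ depends only on $x+\Lambda$. Hence $t$ is locally constant.

Over a non-empty open subset of the spectrum of the ring of integers of $K$, we can extend $G$ to a separated commutative group scheme of finite type on which $[m]$ is finite \'etale, and $R$ to a section. We call the primes in this open subset \emph{good}. Let $\q$ be a prime of $\bar K$ over a good prime $\p$, whose residue field we denote by $k_\p$. Since $[m]$ is finite, reduction modulo $\q$ is defined on all terms of the towers in $V$ and in $B$. Since $[m]$ is \'etale, it is injective on $G[m^\infty]$. A \emph{Frobenius element} at $\q$ is any element of the decomposition group of $\q$ which induces the Frobenius automorphism over $k_\p$. A term fixed by such an element reduces into the finite group $G(k_\p)$.

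\begin{lem}\label{frob}
Let $\sigma$ be a Frobenius element at a prime $\q$ over a good prime $\p$. Then $\sigma$ is regular, and $t(\sigma)$ is the only $T\in G[m^\infty]$ such that $(R-T\bmod\q)$ has order coprime to $m$.
\end{lem}

\begin{proof}
The points of $G[m^\infty]$ fixed by $\sigma$ inject into $G(k_\p)$, so some power $m^a$ kills them all. If $x\in V$ is fixed by $\sigma$, then $x_k=m^ax_{k+a}=0$ for all $k$. Thus $\sigma$ is regular.

All terms of $\beta^\sigma$ reduce into $G(k_\p)$. So the reduction of $\beta^\sigma_0=R-t(\sigma)$ is divisible by every power of $m$ in this finite group, and its order is coprime to $m$. If $T$ has the same property, then the reduction of $T-t(\sigma)$ has order coprime to $m$ and dividing a power of $m$. It is therefore zero, and $T=t(\sigma)$.
\end{proof}

\section{On the existence of the natural density}

We use Chebotarev's theorem in its usual form: for a finite Galois extension of $K$, the primes whose Frobenius class lies in a given union of conjugacy classes have natural density equal to the proportion of that union in the Galois group. In particular, every non-empty open subset of $\GK$ contains a Frobenius element over a good prime. Fix a decreasing sequence $\mathcal N_k$ of open normal subgroups of $\GK$ forming a basis of neighbourhoods of $1$.

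\begin{thm}\label{density}
Let $G$ be a semi-abelian variety over $K$, let $R\in G(K)$, and take $\mathcal T$ and $\Gamma$ as in Theorem~\ref{parts}. Then $\Gamma$ has natural density $\mu(t^{-1}\mathcal T)$. This number is positive if $\mathcal T$ meets $t(U)$. Otherwise $\Gamma$ contains no good prime.
\end{thm}

\begin{lem}\label{null}
We have $\mu(U)=1$.
\end{lem}

\begin{proof}
Fix $\ell\in S$. Call a subset of $\GK$ \emph{algebraic} if it is the preimage of a Zariski closed subset of $\End(V_\ell G)$. Algebraic sets are closed, and their intersections and translates are algebraic. By the Hilbert basis theorem they satisfy the descending chain condition.

We must show that the algebraic set where $\sigma-1$ has determinant zero on $V_\ell G$ has measure zero. If not, choose a minimal element $Z$ among its algebraic subsets of positive measure. Since $Z=\bigcap_k\mathcal N_kZ$, we have $\mu(\mathcal N_kZ)<2\mu(Z)$ for some $k$. For $g\in \mathcal N_k$ both $Z$ and $g^{-1}Z$ lie in $\mathcal N_kZ$, so their intersection has positive measure. By minimality it equals $Z$, that is, $gZ\subseteq Z$. Hence $Z=\mathcal N_kZ$ is open, and it contains a Frobenius element over a good prime. Such an element is regular by Lemma~\ref{frob}, a contradiction.
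\end{proof}

\begin{proof}[Proof of Theorem~\ref{density}]
Let $O\subseteq\GK$ be open and stable under conjugation. The cosets of $\mathcal N_k$ contained in $O$ form a union of conjugacy classes of $\GK/\mathcal N_k$, and they exhaust $O$ as $k$ grows. By Chebotarev's theorem, the primes with a Frobenius element in $O$ have lower natural density at least $\mu(O)$.

We apply this to $O_1=t^{-1}\mathcal T$ and to $O_2=U\setminus O_1$. Both are open and stable under conjugation, because $t$ is locally constant and equivariant. The primes of $\bar K$ over a given prime of $K$ are conjugate. So by Lemma~\ref{frob} a good prime lies in $\Gamma$ if it has a Frobenius element in $O_1$, and outside $\Gamma$ if it has one in $O_2$. Thus the lower density of $\Gamma$ is at least $\mu(O_1)$, and its upper density is at most $1-\mu(O_2)$. The two bounds agree by Lemma~\ref{null}.

If the open set $O_1$ is non-empty, it has positive measure. If it is empty, no good prime lies in $\Gamma$.
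\end{proof}

\section{On the criterion for positivity}

From now on $G$ is again a product of an abelian variety and a torus. It remains to find the image of $t$.

\begin{thm}\label{image}
We have $t(U)=C$.
\end{thm}

We quote three standard results, valid for any abelian variety $A$ over any number field $K$.
\begin{itemize}
\item[(W)] (Weil; see \cite[\S21]{Mum}.) Let $\p\nmid\ell$ be a prime of good reduction, of norm $q$. The eigenvalues on $V_\ell A$ of a Frobenius element over $\p$ are algebraic numbers, all of whose complex conjugates have absolute value $q^{1/2}$. On $V_\ell\Gm$ the eigenvalue is $q$.
\item[(MW)] (Mordell--Weil, Dirichlet.) The groups $A(K)$ and $K^\times$ are free abelian modulo torsion. For $K^\times$, recall that the units are finitely generated and that the principal fractional ideals form a free abelian group.
\item[(F)] (Faltings \cite{Fal}.) The $\GK$-module $V_\ell A$ is semisimple, and its algebra of $\GK$-endomorphisms is $\End_K(A)\otimes\Q_\ell$.
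\end{itemize}

Let $V_H$ be the set of towers in $V$ whose terms all lie in $H$. It is a $\GK$-stable $\Q_m$-submodule. Since $H$ is divisible, $x\mapsto x_0$ maps $V_H$ onto $H[m^\infty]$.

\begin{lem}\label{span}
Suppose that $G=A\times\Gm^r$. Let $\beta\in B$, and let $W$ be a $\GK$-stable $\Q_m$-submodule of $V$ which contains $\sigma\beta-\beta$ for all $\sigma\in\GK$. Then $W$ contains $V_H$.
\end{lem}

\begin{proof}
After a finite extension of $K$ we may assume that $\beta_0\in G(K)$, so that $\sigma\beta-\beta\in\Lambda$. Let $E=\End_K(A)\times\mathrm{M}_r(\Z)$, acting on $G$. By (W), the modules $V_\ell A$ and $V_\ell\Gm^r$ have no common constituent. By (F), it follows that $V$ is semisimple and that all its $\GK$-endomorphisms come from $E\otimes\Q_m$. Hence $W$ is the kernel of some $e\in E\otimes\Z_m$, namely a multiple of a projector.

Choose $e_k\in E$ congruent to $e$ modulo $m^k$. For every $\sigma$, the tower
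$$e_k(\sigma\beta-\beta)=(e_k-e)(\sigma\beta-\beta)$$
lies in $m^k\Lambda$, so its term of index $k$ is zero. Thus $e_k\beta_k\in G(K)$, and $e_k\beta_0\in m^kG(K)$.

Let $F$ be $G(K)$ modulo torsion, a free abelian group by (MW). The points $R$ and $\beta_0$ have the same class in $F$. So the map $\psi:E\to F$, $f\mapsto f(R)$, sends $e_k$ into $m^kF$. Therefore the image of $e$ in the free $\Z_m$-module $F\otimes\Z_m$ is divisible by every $m^k$, and it is zero. Since $\Z_m$ is flat over $\Z$, we get $e\in(\ker\psi)\otimes\Z_m$.

If $f\in\ker\psi$, a non-zero multiple of $f$ kills $R$ and hence $G_R$. Then $f$ kills the divisible group $H$. We conclude that $e$ kills $V_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{image}]
\textit{First step: the inclusion $t(U)\subseteq C$.}
Let $H'$ be the sum of $H$ and the group of torsion points of order coprime to $m$. It is $\GK$-stable and $m$-divisible, and $H'\cap G[m^\infty]=H[m^\infty]$. In the notation of Lemma~\ref{coset} we have $R-X_S\in H'$, so there is a tower $\beta$ in $H'$ with $\beta_0=R-X_S$. Then $\sigma\beta-\beta\in V_H$ for all $\sigma$. If $\sigma$ is regular, $\sigma-1$ is injective and hence bijective on $V_H$. So \eqref{formula} gives $t(\sigma)\in X_S+H[m^\infty]=C$.

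It now suffices to show that $t(U)$ contains some coset of $H[m^\infty]$. Replacing $K$ by a finite extension only restricts $t$ to a smaller set. So we may assume that $G=A\times\Gm^r$ and that $G[m^2]\subseteq G(K)$.

\smallskip
\textit{Second step: logarithms.}
Choose a Frobenius element $\phi$ over a good prime which does not divide $m$ and at which $A$ has good reduction. Put $\beta=\beta^\phi$ and $c(\sigma)=\sigma\beta-\beta$, so that $c(\phi)=0$. For $\alpha\in\End(V)$, $v\in V$ and $\sigma\in\GK$, define endomorphisms of $V\oplus\Q_m$ by
$$[\alpha,v]=\begin{pmatrix}\alpha&v\\0&0\end{pmatrix},\qquad M(\sigma)=\begin{pmatrix}\sigma&c(\sigma)\\0&1\end{pmatrix}=1+[\sigma-1,c(\sigma)].$$
The map $M$ is a homomorphism because $c$ is a cocycle. Since $\sigma\equiv1\pmod{m^2}$ on $\Lambda$, the logarithmic series converges and gives
\begin{equation}\label{log}
\log M(\sigma)=[\,u_\sigma(\sigma-1),\,u_\sigma c(\sigma)\,],\qquad u_\sigma=\sum_{j\geq0}\frac{(1-\sigma)^j}{j+1}\equiv1\pmod m .
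\end{equation}
The operator $u_\sigma$ is invertible. It preserves every $\GK$-stable $\Q_m$-submodule of $V$, hence it is bijective on each of them. Moreover, when the positive integer $N$ tends to $0$ in $\Z_m$, we have
\begin{equation}\label{limit}
\frac{M(\sigma^N)-1}{N}=\sum_{j\geq1}\binom{N-1}{j-1}\frac{(M(\sigma)-1)^j}{j}\ \longrightarrow\ \log M(\sigma),
\end{equation}
because the binomial coefficients are integers tending to $(-1)^{j-1}$.

\smallskip
\textit{Third step: the linear span.}
Let $\mathfrak g$ be the $\Q_m$-span of the matrices $\log M(\sigma)$, and set $W=\{v\in V:\ [0,v]\in\mathfrak g\}$. We show that $W\supseteq V_H$. Conjugation by $M(\sigma)$ preserves $\mathfrak g$ and sends $[0,v]$ to $[0,\sigma v]$. So $W$ is $\GK$-stable.

Since $c(\phi)=0$, conjugation by $M(\phi)$ is the map $[\alpha,v]\mapsto[\phi\alpha\phi^{-1},\phi v]$. For $\ell\in S$, the $\ell$-component of $\mathfrak g$ is a subspace of
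$$\big(\End(V_\ell A)\times\End(V_\ell\Gm^r)\big)\ \oplus\ V_\ell G$$
stable under this map. By (W), the eigenvalues of the map have absolute value $1$ on the first summand, and $q^{1/2}$ or $q$ on the second. So the projection onto the second summand is a polynomial in the map. Hence $[\alpha,v]\in\mathfrak g$ implies $v\in W$.

By \eqref{log} we get $u_\sigma c(\sigma)\in W$, and so $c(\sigma)\in W$, for every $\sigma$. Lemma~\ref{span} now gives $W\supseteq V_H$.

\smallskip
\textit{Fourth step: the open cone.}
Fix $x\in V_H$ and consider
$$\Omega=\{[\alpha,v]:\ \alpha\text{ is invertible and }\alpha^{-1}v\in x+\Lambda\}.$$
This set is open in $\End(V)\oplus V$, and it is stable under multiplication by $\Q^\times$. It also meets $\mathfrak g$. Indeed, $\log M(\phi)=[\alpha,0]$ with $\alpha=u_\phi(\phi-1)$ invertible, and $\alpha x\in V_H\subseteq W$. So $[\alpha,\alpha x]$ lies in $\mathfrak g\cap\Omega$.

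Thus some finite sum $\xi=\sum_{i=1}^s b_i\log M(g_i)$, with $b_i\in\Q_m$ and $g_i\in\GK$, lies in $\Omega$. The positive rationals are dense in $\Q_m$, so we may take the $b_i$ to be positive rationals. Clearing denominators, we may take them to be positive integers. Put
$$\sigma_k=g_1^{b_1m^k}\cdots g_s^{b_sm^k}.$$
By \eqref{limit} we have $M(g_i^{b_im^k})=1+m^k(b_i\log M(g_i)+o(1))$ as $k\to\infty$. Multiplying these, we find that $m^{-k}(M(\sigma_k)-1)$ tends to $\xi$. So for large $k$ the matrix $M(\sigma_k)-1=[\sigma_k-1,c(\sigma_k)]$ lies in $\Omega$. By \eqref{formula}, this says that $\sigma_k$ is regular and that $t(\sigma_k)=R-\beta_0+x_0$. As $x$ runs over $V_H$, these values fill a coset of $H[m^\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parts}]
Combine Theorems~\ref{density} and~\ref{image}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orders}]
Use on $G$ the product of models of the $G_i$. Let $\mathcal T$ be the $\GK$-stable set of points $(T_1,\ldots,T_n)\in G[m^\infty]$ with $\lord T_i=a_{\ell i}$ for all $\ell\in S$ and all $i$. If $\q$ lies over a good prime $\p$ and $T$ is the point given by Lemma~\ref{frob}, then
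$$\lord(R_i\bmod\p)=\lord(T_i\bmod\q)=\lord T_i\qquad(\ell\in S).$$
So the set in Theorem~\ref{orders} contains the same good primes as the set $\Gamma$ attached to $\mathcal T$, and Theorem~\ref{parts} applies. Since $\lord T_i$ depends only on the $\ell$-primary component of $T$, the set $\mathcal T$ meets $C$ exactly when (i) holds. For the same reason, (i) and (ii) are equivalent by Lemma~\ref{coset}.
\end{proof}

\begin{rem}
By Theorem~\ref{density}, for any semi-abelian variety a single good prime in $\Gamma$ forces $\Gamma$ to have positive natural density. The inclusion $t(U)\subseteq C$ also holds in that generality, with the same proof, but equality can fail. Nguyen-Dang \cite{ND} constructs a point on a non-split semi-abelian surface over $\Q$ with $G_R=G$ whose reductions almost all have even order. For $S=\{2\}$ this means that $0$ lies in $C$ but not in $t(U)$.
\end{rem}

\end{document}
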